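\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,mathtools,amssymb}
\usepackage[left=100pt,right=100pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[A short proof of gene drive reversal]{Caught by comparison: a short proof of the coextinction of a gene drive and its brake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A brake is an engineered allele meant to remove a gene drive from a population. For a reaction--diffusion model in the whole space, Girardin, Calvez and D\'ebarre proved that both alleles vanish uniformly when the fitness cost $a$ of the drive exceeds $1/2$ and the cost $b$ of the brake is small enough. We give a short proof of this theorem. An affine function of the brake frequency, damped exponentially in time, bounds the drive frequency from above by the linear maximum principle. A comparison with an ordinary differential equation then shows that the wild type is restored. The proof needs no phase-plane analysis and no predator--prey structure, and it shows that $b<2a-1$ is small enough. A variant covers all $b\leq a$ when $a>2/3$.
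\end{abstract}

\keywords{gene drive, brake, uniform extinction, maximum principle, dominated strategy}
\subjclass[2020]{35K57, 35B40, 92D10, 92D25}

\maketitle

\section{Introduction}
A gene drive is transmitted to more than half of the offspring of a heterozygote, and can therefore invade a population while harming its carriers \cite{Esvelt}. One proposed way to undo such an invasion is to release a brake, an allele which converts the drive and leaves the wild type intact \cite{Wu}. Brakes were studied in well-mixed populations in \cite{Rode,Vella}, and the spatial spread of a drive alone in \cite{Tanaka}.

Girardin, Calvez and D\'ebarre \cite{GCD} introduced a spatial model with all three alleles. Their main theorem states that a costly drive and a sufficiently cheap brake both go extinct, uniformly in space. Their proof is the only one we know of. It establishes a predator--prey structure by perturbation from a brake with no cost, builds a family of convex invariant sets from four geometric lemmas, and moves the solution through this family using Weinberger's maximum principle for systems \cite{Weinberger} and a limiting entire solution. The brake is then eliminated by a case analysis on its dominance. Here we replace all of this by three elementary inequalities and two scalar comparisons.

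\subsection{The model}
We keep the notation of \cite{GCD} and give a name to the wild-type frequency:
\begin{itemize}
\item $u$, $v$ and $z=1-u-v$ are the frequencies of the drive, of the brake and of the wild type, at time $t\geq0$ and position $x\in\mathbb{R}^N$;
\item $a$ and $b$, with $0<b\leq a<1$, are the fitness costs of the drive and of the brake;
\item $h\in[0,1]$ is the dominance of the brake over the wild type;
\item $n(t,x)$ is the population density, regarded as given.
\end{itemize}
The marginal fitnesses of the wild type, the drive and the brake are
\[
g_0=z+(1-hb)v,\qquad g_1=(1-a)(u+2z),\qquad g_2=(1-b)(v+2u)+(1-hb)z,
\]
and the mean fitness $w=zg_0+ug_1+vg_2$ is
\begin{equation}\label{eq:w}
w=z^2+2(1-hb)vz+(1-a)(u^2+2uz)+(1-b)(v^2+2uv).
\end{equation}
These are functions of $(u,v)$, whose natural range is the triangle $\mathsf{T}=\{u\geq0,\ v\geq0,\ u+v\leq1\}$. With
\[
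f_i=\frac{g_i}{w}-1,\qquad \mathscr{P}=\frac{\partial}{\partial t}-\Delta-2\nabla(\log n)\cdot\nabla,
\]
the system of \cite{GCD} is
\begin{equation}\label{eq:system}
\mathscr{P}u=uf_1(u,v),\qquad \mathscr{P}v=vf_2(u,v).
\end{equation}
Since $zf_0+uf_1+vf_2=0$, it implies $\mathscr{P}z=zf_0(u,v)$.

As in \cite{GCD}, the field $\nabla(\log n)$ is uniformly H\"older-continuous with exponent larger than $\frac12$. We only use the following consequence: for every $T>0$,
\begin{equation}\label{eq:drift}
\sup_{[0,T]\times\mathbb{R}^N}\frac{\|\nabla(\log n)(t,x)\|}{1+\|x\|}<+\infty.
\end{equation}
Solutions are classical for $t>0$ and continuous up to $t=0$, with $u$, $v$ and $1/w$ bounded on bounded time intervals.

\subsection{Results}
We prove the coextinction theorem in the following form.

\begin{thm}\label{thm:main}
Assume $a>\frac12$ and $hb<2a-1$. Let $(u,v)$ solve \eqref{eq:system} with an initial condition $(u_0,v_0)\in\mathscr{C}(\mathbb{R}^N,\mathsf{T})$ such that
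\[
v_0\not\equiv0\quad\text{and}\quad\lim_{\|x\|\to+\infty}(u_0,v_0)(x)=(0,0).
\]
Then
\[
\lim_{t\to+\infty}\Big(\sup_{x\in\mathbb{R}^N}u(t,x)+\sup_{x\in\mathbb{R}^N}v(t,x)\Big)=0,
\]
and the first supremum decays exponentially.
\end{thm}

This contains \cite[Theorem 1.2]{GCD}, which asserts coextinction for the same initial conditions when $a>\frac12$ and $b$ is below some threshold $b^\star(a,h)\in(0,a)$. Indeed, one may take $b^\star=2a-1$ for every $h$.

The starting point is that $g_2>g_1$ on all of $\mathsf{T}$. In the language of evolutionary games, the brake strictly dominates the drive. Without space, the ratio $u/v$ then decays exponentially; this is the classical elimination of dominated strategies, which goes back to Akin \cite{Akin} (see \cite{Viossat} for a survey). In $\mathbb{R}^N$ the ratio can be unbounded, because $u_0$ may have a heavier tail than $v_0$. However, the drive is rare in the tail, and a rare drive declines by itself when $a>\frac12$. The single estimate
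\[
u\leq e^{-\delta t}(\kappa+Mv),
\]
with $\kappa$ small and $M$ large, combines the two effects.

From \cite{GCD} we retain the order of the argument (first the drive, then the brake) and the idea of confining $(u,v)$ behind a moving line. There the line pivots around the stationary state $\left(\frac{2a-1}{a},0\right)$. Ours meets the $u$-axis near the origin, where the drive strictly declines, and this allows us to prescribe its motion explicitly. Pointwise estimates between two components have also been used, by Ducrot and Jin \cite{DucrotJin} and by Jin \cite{Jin}, to shorten proofs about predator--prey spreading speeds.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects standard facts on the Cauchy problem, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:discussion}, which the proof does not use, enlarges the range of parameters. The scalar maximum principle, our only tool, is recalled in Appendix~\ref{app:MP}.

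\section{Preliminaries}\label{sec:prelim}

\subsection{Well-posedness}
Since $(u+v+z)^2=1$, formula \eqref{eq:w} writes $w$, on $\mathsf{T}$, as a convex combination of $1$, $1-hb$, $1-a$ and $1-b$. Hence $1-a\leq w\leq1$ there, and the $f_i$ are Lipschitz-continuous on $\mathsf{T}$.

Each of $u$, $v$, $z$ solves a linear equation $\mathscr{P}\varphi=f_i\varphi$ with a bounded coefficient. By the weak maximum principle they stay nonnegative, so the solution stays in $\mathsf{T}$.

\subsection{Positivity and decay at infinity}

\begin{prop}\label{prop:time1}
For the initial conditions of Theorem~\ref{thm:main}, $v$ and $z$ are positive for $t>0$, and $(u+v)(1,x)\to0$ as $\|x\|\to+\infty$.
\end{prop}

\begin{proof}
Neither $v$ nor $z$ vanishes identically at $t=0$, so the strong maximum principle gives positivity.

Let $\sigma(x)=(1+\|x\|^2)^{-1}$. By \eqref{eq:drift} and the boundedness of the $f_i$, there is $L>0$ such that $|\mathscr{P}\sigma|\leq L\sigma$ and $\mathscr{P}(u+v)\leq L(u+v)$ for $t\leq1$. Given $\eta>0$, choose $A>0$ with $u_0+v_0\leq\eta+A\sigma$. The function $S=e^{2Lt}(\eta+A\sigma)$ satisfies $\mathscr{P}S\geq LS$, so $u+v\leq S$ for $t\leq 1$. Thus $\limsup_{\|x\|\to+\infty}(u+v)(1,x)\leq e^{2L}\eta$, and $\eta$ is arbitrary.
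\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section $a>\frac12$ and $hb<2a-1$.

\subsection{A lemma on the growth rates}
The three inequalities below say that the brake outgrows the drive, that a rare drive declines, and that only the drive can make the wild type decline.

\begin{lem}\label{lem:rates}
There exist $\delta>0$ and $C>0$ such that, on $\mathsf{T}$,
\begin{align}
f_1+2\delta&\leq f_2,\label{eq:dominated}\\
f_1+2\delta&\leq Cu,\label{eq:rare}\\
f_0&\geq bz(1-z)^2-Cu.\label{eq:wild}
\end{align}
\end{lem}

\begin{proof}
On $\mathsf{T}$,
\[
g_2-g_1=(1+a-2b)u+(1-b)v+(2a-1-hb)z>0,
\]
because the three coefficients are positive. On the edge $u=0$, where $v+z=1$,
\begin{align*}
w-g_1&=(2a-1)z^2+2(a-hb)vz+(1-b)v^2>0,\\
g_0-w&=v(g_0-g_2)=bv\big(hz+(1-h)v\big)\geq bv^2z=bz(1-z)^2.
\end{align*}
Divide by $w\in(0,1]$. By compactness, for a small $\delta>0$ we obtain \eqref{eq:dominated} on $\mathsf{T}$, and \eqref{eq:rare} and \eqref{eq:wild} on the edge. These two extend to $\mathsf{T}$, because the points $(u,v)$ and $(0,u+v)$ have the same $z$ and, by Lipschitz continuity, $|f_i(u,v)-f_i(0,u+v)|\leq Cu$ for some $C>0$.
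\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t=1$ as the new origin of time. By Proposition~\ref{prop:time1}, $v(0,\cdot)$ and $z(0,\cdot)$ are now positive, while $u(0,x)\to0$ and $z(0,x)\to1$ as $\|x\|\to+\infty$.

\medskip
\emph{Step 1: extinction of the drive.} Let $\kappa=\delta/C$. Outside some closed ball $u(0,\cdot)\leq\kappa$, and on that ball $v(0,\cdot)$ has a positive minimum. Hence, for $M>0$ large enough,
\[
\overline{u}=e^{-\delta t}(\kappa+Mv)
\]
satisfies $u\leq\overline{u}$ at $t=0$. By \eqref{eq:rare} and \eqref{eq:dominated}, we have $(f_1+2\delta)\kappa\leq\delta u$ and $(f_1+2\delta)v\leq\mathscr{P}v$. Therefore
\[
(f_1+2\delta)\overline{u}\leq\delta u+e^{-\delta t}M\mathscr{P}v=\delta u+\mathscr{P}\overline{u}+\delta\overline{u}.
\]
Since $\mathscr{P}u=f_1u$, this rearranges into
\[
\mathscr{P}(u-\overline{u})\leq(f_1+\delta)(u-\overline{u}).
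\]
The weak maximum principle gives $u\leq\overline{u}\leq(\kappa+M)e^{-\delta t}$ for all $t\geq0$.

\medskip
\emph{Step 2: recovery of the wild type.} Let $K=C(\kappa+M)$. By \eqref{eq:wild} and Step 1,
\[
\mathscr{P}z\geq G(t,z),\qquad\text{where}\quad G(t,y)=y\big(by(1-y)^2-Ke^{-\delta t}\big).
\]
Let $y(t)$ solve $y'=G(t,y)$ with $y(0)=\inf z(0,\cdot)\in(0,1)$. It stays in $(0,1)$, since $G(t,0)=0$ and $G(t,1)<0$. As $G$ is uniformly Lipschitz-continuous in $y\in[0,1]$, the weak maximum principle applied to $y-z$ gives $z\geq y$. Now
\[
\log y(t)=\log y(0)+b\int_0^t y(1-y)^2\,\mathrm{d}s-\frac{K}{\delta}\big(1-e^{-\delta t}\big).
\]
The left-hand side is negative, so the integral, which increases with $t$, converges. The same identity then shows that $y$ has a limit $\ell>0$, and the convergence of the integral forces $\ell=1$. Hence
\[
\sup_{x\in\mathbb{R}^N}(u+v)(t,x)\leq1-y(t)\longrightarrow0.\qedhere
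\]
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{On more costly brakes}
It is conjectured in \cite{GCD} that coextinction holds for all $a>\frac12$ and $0<b\leq a$. We can cover more of this range by letting a mixture of the brake and the wild type dominate the drive. As in the theory without space \cite{Akin,Viossat}, the mixture enters through a geometric mean.

\begin{prop}\label{prop:mixed}
Theorem~\ref{thm:main} remains true if $hb<2a-1$ is weakened to
\begin{equation}\label{eq:weaker}
(1-a)hb<2(1-b)(2a-1).
\end{equation}
\end{prop}

\begin{proof}
For $\alpha\in(0,1)$,
\begin{equation}\label{eq:mixture}
\begin{split}
\alpha g_2+(1-\alpha)g_0-g_1={}&\big(2\alpha(1-b)-(1-a)\big)u+(2a-1-\alpha hb)z\\
&+\big(\alpha(1-b)+(1-\alpha)(1-hb)\big)v.
\end{split}
\end{equation}
Let $\alpha_0=\frac{1-a}{2(1-b)}\leq\frac12$. By \eqref{eq:weaker}, the three coefficients are positive for $\alpha$ slightly larger than $\alpha_0$. For such an $\alpha$ and for small $\delta>0$, we get $f_1+2\delta\leq\alpha f_2+(1-\alpha)f_0$ on $\mathsf{T}$. For $t>0$, the function $V=v^\alpha z^{1-\alpha}$ thus satisfies $0<V\leq1$ and
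\[
\mathscr{P}V=\Big(\alpha f_2+(1-\alpha)f_0+\alpha(1-\alpha)\big\|\nabla\log(v/z)\big\|^2\Big)V\geq(f_1+2\delta)V.
\]
These are the only properties of $v$ used in Step 1, and the proofs of \eqref{eq:rare} and \eqref{eq:wild} did not use $hb<2a-1$. So Step 1 applies with $\overline{u}=e^{-\delta t}(\kappa+MV)$, and Step 2 is unchanged.
\end{proof}

Condition \eqref{eq:weaker} holds for every $b\in(0,a]$ as soon as $a>\frac{2}{4-h}$. This proves the conjecture for a recessive brake ($h=0$), and for every $h$ when $a>\frac23$. The condition also holds for the values $(a,b,h)=(0.55,0.45,0.5)$ used to illustrate coextinction in \cite{GCD}.

\subsection{On the limits of the method}
Suppose that \eqref{eq:weaker} is strictly reversed. For $\alpha=\alpha_0$, the right-hand side of \eqref{eq:mixture} does not involve $u$ and vanishes for a positive value of $v/z$. The equation $g_0=g_2$, that is $2(1-b)u=b(hz+(1-h)v)$, then gives a positive value of $u/z$. We obtain a point in the interior of $\mathsf{T}$ where $g_0=g_1=g_2$, hence a stationary state, in line with Akin's alternative between domination and equilibrium \cite{Akin}. At this state no mixture outgrows the drive, so the argument above cannot apply. We do not settle the conjecture when \eqref{eq:weaker} fails.

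\appendix
\section{The scalar maximum principle}\label{app:MP}

\begin{thm}
Assume \eqref{eq:drift}. Let $L\geq0$, and let $\varphi$ be bounded and continuous on $[0,T]\times\mathbb{R}^N$ and of class $\mathscr{C}^{1,2}$ for $t>0$.
\begin{enumerate}
\item \textup{(Weak principle.)} If $\mathscr{P}\varphi\leq L|\varphi|$ and $\varphi(0,\cdot)\leq0$, then $\varphi\leq0$.
\item \textup{(Strong principle.)} If $\varphi\geq0$, $\mathscr{P}\varphi\geq-L\varphi$ and $\varphi(0,\cdot)\not\equiv0$, then $\varphi>0$ for $t>0$.
\end{enumerate}
\end{thm}

Both statements are classical; see \cite[Chapter 3]{PW}. The second is local and needs only locally bounded coefficients. Since the transport term may be unbounded, we recall the usual proof of the first. Let $\rho=1+\|x\|^2$. By \eqref{eq:drift}, $|\mathscr{P}\rho|\leq\Lambda\rho$ on $[0,T]\times\mathbb{R}^N$ for some $\Lambda>0$. If $\varphi$ were positive somewhere then, for small $\eta>0$, the function $\psi=e^{-(L+\Lambda)t}\varphi-\eta\rho$ would attain a positive maximum at a point with $t>0$. There $\varphi>0$, so that $0\leq\mathscr{P}\psi\leq-\Lambda\psi<0$, a contradiction.

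\end{document}
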